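\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
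\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{The Threshold Problem for Hypergeometric Sequences\\ over a Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a sequence of rationals be given by \(u_0\) and a recurrence \(p(n)u_{n+1}=q(n)u_n\) with \(p,q\in\Z[x]\). The Threshold Problem asks whether all of its terms are at least a given rational \(t\). Kenison proved decidability when \(p\) and \(q\) are monic and split over an imaginary quadratic field. Assuming Schanuel's conjecture, he also proved it when \(p\) and \(q\) are monic and their roots are symmetric modulo \(\Z\).

We prove, with no conjecture, that for every number field \(K\) the problem is decidable for sequences with symmetric roots in \(K\), monic or not. This covers all monic coefficients that split over a given real quadratic field. The proof shows that the multiplicative identities among \(\pi\) and the numbers \(\sin(\pi w)\), \(w\in K\), are finitely generated modulo formal ones. The algorithm for \(K\) stores a list of generators, whose existence we prove non-constructively. We also identify large classes on which no list is needed. The same results hold for the Membership Problem.
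\end{abstract}

\section{Introduction}

\subsection*{Background}

A sequence \(\seq{u_n}_{n=0}^\infty\) of rational numbers is \emph{hypergeometric} if
\begin{equation}\label{eq:rec}
p(n)u_{n+1}=q(n)u_n\qquad(n\in\N_0)
\end{equation}
for some \(p,q\in\Z[x]\), where \(p\) has no zero in \(\N_0\). The roots of \(pq\) are its \emph{parameters}, and \(r=q/p\) is its \emph{shift quotient}. Given \(p,q,u_0\) and \(t\in\Q\), the \emph{Threshold Problem} asks whether \(u_n\ge t\) for all \(n\). The \emph{Membership Problem} asks whether \(u_n=t\) for some \(n\).

The only hard instances of Threshold are those in which \(|u_n|\) has a finite non-zero limit. That limit is a product of values of the gamma function, and we must compare it with \(|t|\). Numerical approximation confirms a strict inequality but never an equality. Decision procedures have therefore relied on knowing which gamma products are rational, and very little is known about this.

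The strongest results on Threshold that we know of are due to Kenison~\cite{Ken}. He proves decidability when \(p\) and \(q\) are monic and split over an imaginary quadratic field, using Nesterenko's theorem. He then treats monic \(p\) and \(q\) that have the following \emph{matching property}: the irrational roots of each polynomial can be arranged in pairs with integer sums. That second result assumes Schanuel's conjecture, even when all parameters lie in \(\Q(\sqrt2)\).

\subsection*{Contributions}

We call a sequence \emph{symmetric} if the divisor of its shift quotient, read modulo \(\Z\), is invariant under \(w\mapsto-w\) (Definition~\ref{def:sym}). Monic coefficients with the matching property give symmetric sequences. We prove the following.

\begin{enumerate}[label=(\alph*)]
\item For every number field \(K\), Threshold and Membership are unconditionally decidable for symmetric sequences with parameters in \(K\). The coefficients need not be monic, and symmetry may fail on any prescribed finite set of classes modulo \(\Z\) (Theorem~\ref{thm:main}).
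\item For every \(K\), the multiplicative identities among the gamma values that occur in (a) form a finitely generated group modulo formal identities (Theorem~\ref{thm:fg}). Consequently, in the monic symmetric case, a finite non-zero limit is transcendental as soon as it involves a class outside a finite set that depends only on \(K\) (Corollary~\ref{cor:sines}).
\item One explicit algorithm decides both problems for symmetric sequences over all imaginary quadratic fields. It also does so over all real quadratic and cubic fields when \(p\) and \(q\) have equally many integer roots. Under Schanuel's conjecture it decides all symmetric instances (Theorem~\ref{thm:explicit}).
\end{enumerate}

Thus (a) takes the unconditional theorem of~\cite{Ken} from imaginary quadratic fields to arbitrary number fields. It also removes Schanuel's conjecture from the conditional theorem over each fixed field. Item (c) contains both theorems of~\cite{Ken} and drops monicity from each.

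There is one limitation. The algorithm in (a) depends on \(K\) through a finite list of identities. We prove that a suitable list exists, but we do not know how to compute it from \(K\). So we do not obtain a single unconditional algorithm for all fields at once. For symmetric sequences over a real quadratic field the list has at most one entry, and over any field Schanuel's conjecture predicts that it is empty.

\subsection*{Approach}

The reflection formula writes the limit of a symmetric sequence in terms of \(\pi\) and numbers \(1-\eu^{2\pi\iu w}\) with \(w\in K\). The method of~\cite{Ken} needs to know that these numbers satisfy no unexpected identity. We allow unexpected identities to exist, and prove that finitely many of them imply all the others.

\begin{example}\label{ex:intro}
The sequence with \(u_0=1\) and \(r(x)=1-2/(x+2)^2\) decreases to
\[
-\frac{\sin(\pi\sqrt2)}{\pi\sqrt2}=0.21\ldots
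\]
As far as we are aware, this number is not known to be irrational. Other monic recurrences over \(\Q(\sqrt2)\) lead to products
\(\pi^{\ell}\prod_{j}\sin(j\pi\sqrt2)^{c_j}\)
of arbitrary length. Suppose that two such products are algebraic. Eliminating \(\pi\) gives a relation that involves only \(\eu^{\pi\iu\sqrt2}\), and this relation must be formal by the Gelfond--Schneider theorem. So at most one identity needs to be remembered.
\end{example}

In fields of larger degree this elimination is not enough, since the relevant exponentials are not known to be algebraically independent. Instead we regard all the numbers involved as functions on an algebraic curve. A theorem of Bombieri, Masser and Zannier~\cite{BMZ} shows that binomials \(1-\eu^{2\pi\iu w}\) in different directions can share zeros only in a fixed finite set. The unit equation shows that almost every binomial has a zero outside that set, and so cannot take part in an identity. Kummer theory then controls the denominators of the parameters.

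\subsection*{Related Work}

\paragraph{Threshold for Hypergeometric Sequences.}
The reduction to gamma products appears in~\cite{NPSW,Ken}. The use of the reflection formula together with Nesterenko's theorem or Schanuel's conjecture is due to Kenison~\cite{Ken}, and Section~\ref{sec:quadratic} builds on it. For rational parameters, Threshold is decidable subject to Rohrlich's conjecture~\cite{NPSW}.

\paragraph{Membership for Hypergeometric Sequences.}
Arguments with prime divisors decide Membership for rational parameters~\cite{NPSW} and for monic coefficients that split over one quadratic field~\cite{KNSW}. They also handle certain sequences in which the roots of \(p\) and those of \(q\) generate different fields~\cite{KKLSSW}. These algorithms are explicit, and our results do not supersede them. They do not apply to Threshold.

\paragraph{Unlikely Intersections and Stored Constants.}
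Ailon and Rudnick~\cite{AR} used torsion points on curves to bound the common zeros of \(f^n-1\) and \(g^n-1\) for polynomials \(f,g\). Ostafe~\cite{Ost} extended this using intersections of curves with subgroups of codimension two. We borrow this way of controlling common zeros. Proving decidability by storing finitely many unknown constants is a standard device. It underlies, for instance, the computability of finitely generated fields (cf.~\cite{FS}). That fact suggests a softer route to (a), but it gives no information on which limits are transcendental.

\subsection*{Structure and Outline}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:quadratic} describes the decision procedure and analyses it in small degree. Section~\ref{sec:general} states the main theorem, lists classes to which it applies, and proves it. Section~\ref{sec:conclusion} discusses what remains open. Appendix~\ref{app} contains the proofs of two preliminary statements.

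\section{Preliminaries}\label{sec:prelim}

Number fields are subfields of \(\C\), and \(\Qb\subset\C\) is the field of algebraic numbers. We use the standard algorithms for exact arithmetic, comparison and polynomial factorisation over \(\Qb\). We write \(e(w)=\eu^{2\pi\iu w}\).

\paragraph{The Gamma Function.}
We need the formulas \(\Gamma(z+1)=z\Gamma(z)\) and \(\Gamma(1/2)^2=\pi\), the estimate \(\Gamma(n+z)\sim\Gamma(n)n^z\) as \(n\to\infty\), and the reflection formula
\begin{equation}\label{eq:refl}
\Gamma(w)\Gamma(1-w)=\frac{\pi}{\sin(\pi w)}=-2\iu\,\Gamma(1/2)^2\,\frac{e(w/2)}{1-e(w)}\qquad(w\notin\Z);
\end{equation}
see~\cite[Chapter 12]{WW}. Values of \(\Gamma\) at algebraic points can be approximated to any precision.

\paragraph{Decidability and Reduction Results.}
The case \(q=0\) is trivial, so we write
\begin{equation}\label{eq:r}
r(x)=c\,\frac{(x+\alpha_1)\cdots(x+\alpha_d)}{(x+\beta_1)\cdots(x+\beta_{d'})}.
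\end{equation}
We say that \(r\) is \emph{harmonious} if \(q\) has no zero in \(\N_0\), \(|c|=1\), \(d=d'\) and \(\sum\alpha_j=\sum\beta_j\). The term is from~\cite{Ken}, although we also allow \(c=-1\). For harmonious \(r\), put
\[
\tau_r=\prod_{j=1}^d\frac{\Gamma(\beta_j)}{\Gamma(\alpha_j)}.
\]
This is a non-zero real number. The next reduction is essentially that of~\cite{NPSW,Ken}. Appendix~\ref{app} gives a proof that covers all signs and growth rates.

\begin{proposition}\label{prop:red}
Instances of Threshold and Membership in which \(u_0=0\) or \(r\) is not harmonious are decidable. Any other instance can be decided once we know which of \(<\), \(=\), \(>\) holds between \(|u_0\tau_r|\) and \(|t|\).
\end{proposition}

\begin{definition}\label{def:sym}
The \emph{signature} of \eqref{eq:r} is the function \(\mu\colon\C/\Z\to\Z\) given by
\[
\mu(w)=\#\{j:\beta_j\in w+\Z\}-\#\{j:\alpha_j\in w+\Z\}.
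\]
The sequence is \emph{symmetric} if \(\mu(w)=\mu(-w)\) for all \(w\). For \(A\subset\C\), it is \emph{symmetric outside \(A\)} if \(\mu(w)=\mu(-w)\) for all \(w\notin(A\cup-A)+\Z\).
\end{definition}

Both conditions are easy to check when \(A\) is a finite set of algebraic numbers. They say nothing about the classes of \(0\) and \(1/2\). Note that \(\mu(0)=0\) exactly when \(p\) and \(q\) have equally many integer roots, counted with multiplicity.

\paragraph{Function Fields.}
In this paragraph \(k\) is an algebraically closed field of characteristic zero.

\begin{theorem}[Bombieri, Masser and Zannier~\cite{BMZ}]\label{thm:bmz}
Let \(n\ge2\), and let \(C\subset\mathbb{G}_m^n\) be an irreducible curve over \(k\) that lies in no translate of an algebraic subgroup of dimension at most \(n-1\). Then only finitely many points of \(C\) lie in algebraic subgroups of dimension at most \(n-2\).
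\end{theorem}

The following finiteness result for the unit equation is classical (see~\cite{Mas}). We recall its short proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:unit}
Let \(E/k\) be a function field in one variable, and let \(\Sigma\) be a finite set of its places. Only finitely many \(y\in E\setminus k\) are such that all zeros and poles of \(y\) and of \(1-y\) lie in \(\Sigma\).
\end{lemma}

\paragraph{Transcendental Number Theory.}
We use three known results. The first two are the case of base \(-1=\eu^{\pi\iu}\) of theorems on powers of algebraic numbers.
\begin{enumerate}[label=(T\arabic*)]
\item (Gelfond--Schneider; see~\cite{Gel}.) If \(w\) is algebraic and irrational, then \(e(w)\) is transcendental.
\item (Gelfond~\cite{Gel}.) If \(w\) is algebraic of degree three, then \(e(w/2)\) and \(e(w^2/2)\) are algebraically independent.
\item (Nesterenko~\cite{Nes}.) For each positive integer \(D\), the numbers \(\pi\) and \(\eu^{\pi\sqrt D}\) are algebraically independent. So are \(\pi,\eu^\pi,\Gamma(1/4)\), and so are \(\pi,\eu^{\pi\sqrt3},\Gamma(1/3)\).
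\end{enumerate}
\emph{Schanuel's conjecture} asserts that \(\Q(z_1,\dots,z_n,\eu^{z_1},\dots,\eu^{z_n})\) has transcendence degree at least \(n\) whenever \(z_1,\dots,z_n\in\C\) are linearly independent over \(\Q\). We assume it only in Theorem~\ref{thm:explicit}(d). The proof of the main theorem needs only (T1).

\section{Hypergeometric Sequences with Quadratic Parameters}\label{sec:quadratic}

We first set up a procedure that makes sense over any number field. We then show how it behaves in small degree, where known transcendence results are enough to analyse it.

Let \(K\) be a number field, and let \(A\subset K\setminus\Z\) be a finite set that contains \(1/2\). Let \(R_K\) be the \(\Qb\)-algebra generated by symbols \(X^w\), \(w\in K\), subject to
\[
X^wX^{w'}=X^{w+w'}\quad(w,w'\in K),\qquad X^a=e(a)\quad(a\in\Q).
\]
Write \(K=\Q\oplus V\) as a vector space over \(\Q\), and let \(v_1,\dots,v_n\) be a basis of \(V\). Then \(R_K\) is the group algebra of \(V\). It is the union over \(m\ge1\) of the Laurent polynomial rings \(\Qb[X^{\pm v_1/m},\dots,X^{\pm v_n/m}]\), so it is a domain. Adjoin an indeterminate \(Y_a\) for each \(a\in A\).

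\begin{definition}
The group \(\cP(K,A)\) of \emph{formal products} is the subgroup of the multiplicative group of the fraction field of \(R_K[Y_a:a\in A]\) generated by
\[
\Qb^\times,\qquad X^w\ \ (w\in K),\qquad 1-X^w\ \ (w\in K\setminus\Q),\qquad Y_a\ \ (a\in A).
\]
The substitution \(X^w\mapsto e(w)\), \(Y_a\mapsto\Gamma(a)\) is a \(\Qb\)-algebra homomorphism that kills none of these generators. It therefore defines a group homomorphism \(\ev\colon\cP(K,A)\to\C^\times\). Its kernel \(\cN(K,A)\) is the group of \emph{identities}.
\end{definition}

Equalities such as \(\sin 2z=2\sin z\cos z\) already hold in \(R_K\), so they give the trivial element of \(\cN(K,A)\). Note also that if \(\ev(\Phi)\) is algebraic, then \(\Phi/\ev(\Phi)\in\cN(K,A)\).

\begin{lemma}\label{lem:formal}
Let \(r\) be the harmonious shift quotient of a sequence that has parameters in \(K\) and is symmetric outside \(A\). We can compute \(\Phi_r\in\cP(K,A)\) with \(\ev(\Phi_r)=\tau_r\). If \(A=\{1/2\}\), then the exponent of \(Y_{1/2}\) in \(\Phi_r\) is \(-\mu(0)\).
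\end{lemma}

\begin{proof}
Shifting an algebraic argument of \(\Gamma\) by an integer, away from the poles, multiplies the value by a computable non-zero algebraic number. Up to such a factor, the class of \(0\) contributes \(1\) to \(\tau_r\), and the class of \(1/2\) contributes \(\Gamma(1/2)^{\mu(1/2)}\).

The other classes come in pairs \(\{w,-w\}\). Choose a representative \(w\) of each pair, taking \(w\in A\) whenever one of the two classes meets \(A\). Up to a computable algebraic factor, the pair contributes
\[
\Gamma(w)^{\mu(w)-\mu(-w)}\,\bigl(\Gamma(w)\Gamma(1-w)\bigr)^{\mu(-w)}.
\]
The first exponent is zero unless \(w\in A\). The second factor is the value of a formal product by \eqref{eq:refl}; for rational \(w\), the term \(1-X^w\) is a non-zero constant. Multiplying the contributions gives \(\Phi_r\).

If \(A=\{1/2\}\), each pair contributes \(2\mu(-w)=\mu(w)+\mu(-w)\) to the exponent of \(Y_{1/2}\). The total exponent is then \(\sum_{w\ne0}\mu(w)\), which equals \(-\mu(0)\) because \(d=d'\).
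\end{proof}

For a finite list \(\cI\) of elements of \(\cN(K,A)\), let \(\cA(\cI)\) be the following procedure.
\begin{enumerate}
\item If \(u_0=0\) or \(r\) is not harmonious, answer by Proposition~\ref{prop:red}. Otherwise compute \(\Phi_r\).
\item Test whether \(\Phi_r=\gamma\Psi\) with \(\gamma\in\Qb^\times\) and \(\Psi\) in the group \(\seq{\cI}\) generated by \(\cI\). If so, then \(\tau_r=\gamma\). Compare \(|u_0\gamma|\) with \(|t|\) exactly, and answer by Proposition~\ref{prop:red}.
\item Otherwise, approximate \(|u_0\tau_r|\) until it is separated from \(|t|\), and answer by Proposition~\ref{prop:red}.
\end{enumerate}
The test in step 2 is effective. For a suitable \(m\), all the formal products involved are rational functions over \(\Qb\) in the independent variables \(X^{v_j/m}\) and \(Y_a\). After factoring them into irreducibles, the test becomes a system of linear equations over \(\Z\). A solution gives \(\Psi\), and hence \(\gamma\).

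\begin{lemma}\label{lem:halt}
On sequences that have parameters in \(K\) and are symmetric outside \(A\), every answer of \(\cA(\cI)\) is correct. If the procedure does not halt, then \(\tau_r\in\Q\) and \(\Phi_r/\tau_r\in\cN(K,A)\setminus\seq{\cI}\). In particular, it always halts if \(\cI\) generates \(\cN(K,A)\).
\end{lemma}

\begin{proof}
Correctness follows from Proposition~\ref{prop:red}. Only step 3 can run forever, and it does so only if \(|u_0\tau_r|=|t|\). Then \(\tau_r\) is rational and \(\Phi_r/\tau_r\) is an identity. This identity is not in \(\seq{\cI}\), since the test in step 2 failed.
\end{proof}

The procedure \(\cA(\emptyset)\) stores nothing about \(K\), and it can take for \(K\) the splitting field of its input. It is therefore a single explicit algorithm for all fields.

\begin{theorem}\label{thm:explicit}
The algorithm \(\cA(\emptyset)\) decides Threshold and Membership for each of the following classes.
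\begin{enumerate}[label=\textup{(\alph*)}]
\item Symmetric sequences whose parameters lie in some imaginary quadratic field.
\item Sequences with parameters in \(\Q(\iu)\) that are symmetric outside \(\{1/2,1/4\}\), and sequences with parameters in \(\Q(\sqrt{-3})\) that are symmetric outside \(\{1/2,1/3\}\).
\item Symmetric sequences whose parameters lie in some field of degree at most three, and for which \(p\) and \(q\) have equally many integer roots.
\item All symmetric sequences, if Schanuel's conjecture is true.
\end{enumerate}
Moreover, \(\cN(K,\{1/2\})\) is trivial or infinite cyclic whenever \([K:\Q]\le3\).
\end{theorem}

\begin{proof}
Suppose that the numbers \(e(v_1),\dots,e(v_n)\) and \(\Gamma(a)\), \(a\in A\), are algebraically independent. This remains true when each \(v_j\) is replaced by \(v_j/m\). So the substitution is injective on \(R_K[Y_a:a\in A]\), the group \(\cN(K,A)\) is trivial, and Lemma~\ref{lem:halt} applies.

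In cases (a) and (b) we have \(K=\Q(\sqrt{-D})\). Take \(v_1=\sqrt{-D}\), so that \(e(v_1)=\eu^{-2\pi\sqrt D}\). The required independence is (T3). In case (d), apply the conjecture to \(2\pi\iu,2\pi\iu v_1,\dots,2\pi\iu v_n\). These numbers and their exponentials are algebraic over \(\Q(\pi,e(v_1),\dots,e(v_n))\). Hence the \(n+1\) generators of this field are algebraically independent, as required.

Now let \([K:\Q]\le3\) and \(A=\{1/2\}\). By (T1) and (T2), we can choose the basis so that \(e(v_1),\dots,e(v_n)\) are algebraically independent. The substitution is then injective on \(R_K\), so an identity in which \(Y_{1/2}\) has exponent zero is trivial. The exponent of \(Y_{1/2}\) thus embeds \(\cN(K,A)\) in \(\Z\), which proves the last assertion. In case (c), the exponent of \(Y_{1/2}\) in \(\Phi_r\) is \(-\mu(0)=0\). So \(\Phi_r/\tau_r\) cannot be a non-trivial identity, and the algorithm halts by Lemma~\ref{lem:halt}.
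\end{proof}

\begin{example}
Let \(u_0=18\), \(t=1\) and
\[
r(x)=\frac{(x^2+6x+1)(2x+5)^2}{(x^2+6x+7)(4x^2+20x+17)}.
\]
The coefficients are not monic, the parameters lie in \(\Q(\sqrt2)\), and Theorem~\ref{thm:explicit}(c) applies. We have
\[
\tau_r=\frac{\Gamma(3+\sqrt2)\Gamma(3-\sqrt2)\,\Gamma(\frac52+\sqrt2)\Gamma(\frac52-\sqrt2)}{\Gamma(3+2\sqrt2)\Gamma(3-2\sqrt2)\,\Gamma(\frac52)^2}
=\frac1{18}\cdot\frac{\sin(2\pi\sqrt2)}{2\sin(\pi\sqrt2)\cos(\pi\sqrt2)}=\frac1{18}.
\]
Step 2 detects the cancellation, because \(1-X^{2\sqrt2}=(1-X^{\sqrt2})(1-X^{1/2+\sqrt2})\) in \(R_K\). Since \(0<r(n)<1\) for all \(n\in\N_0\), the sequence decreases strictly to \(1\). The answer to Threshold is yes, and the answer to Membership is no.
\end{example}

\section{Unconditional Decidability over a Number Field}\label{sec:general}

We come to the main result.

\begin{theorem}\label{thm:main}
Let \(K\) be a number field, and let \(A\) be a finite subset of \(K\). The Threshold and Membership Problems are decidable for the hypergeometric sequences that have parameters in \(K\) and are symmetric outside \(A\).
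\end{theorem}

Deleting the integers from \(A\) and adding \(1/2\) does not change the class. By Lemma~\ref{lem:halt}, Theorem~\ref{thm:main} is then a consequence of the next theorem: the algorithm is \(\cA(\cI)\), where \(\cI\) is any finite list of generators.

\begin{theorem}\label{thm:fg}
For every number field \(K\) and every finite set \(A\subset K\setminus\Z\) containing \(1/2\), the group \(\cN(K,A)\) is finitely generated.
\end{theorem}

For \(K\ne\Q\), the ambient group \(\cP(K,A)/\Qb^\times\) has infinite rank, so this does not follow from general facts about abelian groups. We give some consequences in Section~\ref{ssec:classes} and the proof in Section~\ref{ssec:proof}.

\subsection{Classes of Symmetric Sequences}\label{ssec:classes}

\paragraph{Quadratic, Radical and Cyclotomic Parameters.}
A sequence is symmetric if, for each of \(p\) and \(q\), the roots outside \(\frac12\Z\) can be arranged in pairs with integer sums. This property passes to products. It holds for monic linear and quadratic polynomials over \(\Z\), and for monic polynomials with the matching property. It also holds for every polynomial with \(f(\rho+x)=f(\rho-x)\) for some \(\rho\in\frac12\Z\), whether monic or not. Examples are \(ax^{2j}-b\) and the cyclotomic polynomials whose index is divisible by four.

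\begin{corollary}\label{cor:classes}
Fix a number field \(K\). Threshold and Membership are decidable for the sequences whose coefficients are monic, split over \(K\), and have the matching property. In particular:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each quadratic field, real or imaginary, they are decidable for all monic coefficients that split over that field;
\item for any integers \(D_1,\dots,D_s\), they are decidable for all monic coefficients whose roots lie in \(\Q(\sqrt{D_1})\cup\dots\cup\Q(\sqrt{D_s})\).
\end{enumerate}
\end{corollary}

\paragraph{Parameters without Symmetry.}
The set \(A\) lets us admit any fixed finite collection of further factors, with arbitrary integer shifts and multiplicities. Examples are the quartics that are listed as obstacles in~\cite{Ken}. Taking \(K=\Q\) and \(A=\{1/N,\dots,(N-1)/N\}\) covers all rational parameters whose denominators divide a given \(N\).

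\paragraph{Transcendence of Limits.}
Theorem~\ref{thm:fg} also shows that, for monic coefficients, the stored list matters only on finitely many classes of parameters. Let \(\cO_K\) be the ring of integers of \(K\).

\begin{corollary}\label{cor:sines}
For every number field \(K\) there is a finite set \(W\subset\cO_K/\Z\) with the following property. Let \(w_1,\dots,w_s\in\cO_K\setminus\Z\) be pairwise incongruent modulo \(\Z\), even up to sign, and suppose that not all of their classes lie in \(W\). Then
\[
\pi^{\ell}\prod_{i=1}^s\sin(\pi w_i)^{c_i}
\]
is transcendental for all \(\ell\in\Z\) and all non-zero integers \(c_1,\dots,c_s\).

Consequently, \(\cA(\emptyset)\) halts on every symmetric sequence with monic coefficients that split over \(K\), provided that \(\mu(w)\ne0\) for some \(w\notin W\).
\end{corollary}

\begin{proof}
Write \(\cO_K=\Z\oplus\Lambda_0\) and take \(V=\Q\Lambda_0\). Let \(\Lambda_0^+\) contain one of each pair \(\pm\lambda\) of primitive vectors of \(\Lambda_0\). Choose an even \(m\) such that a finite generating set of \(\cN(K,\{1/2\})\) lies in the fraction field of the unique factorisation domain
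\(\Qb[X^v:v\in\frac1m\Lambda_0][Y_{1/2}]\).
The binomials \(X^{\lambda/m}-\eta\), with \(\lambda\in\Lambda_0^+\) and \(\eta\) a root of unity, are irreducible and pairwise non-associate in this ring. Only finitely many of them occur in the factorisations of identities. Let \(W\) consist of the classes of \(j'\lambda\), \(|j'|\le j\), for all pairs \((\lambda,j)\) with \(j\ge1\) such that \(X^{\lambda/m}-e(1/(jm))\) occurs. Include also the class of \(0\).

Changing signs and shifting by integers, we may assume that \(w_i=j_i\lambda_i\) with \(j_i\ge1\) and \(\lambda_i\in\Lambda_0^+\). If the product is algebraic, then some identity has the form
\[
\gamma X^vY_{1/2}^{2\ell}\prod_i(1-X^{j_i\lambda_i})^{c_i},\qquad\gamma\in\Qb^\times,\quad v\in\tfrac12\Lambda_0.
\]
Fix \(\lambda\) among the \(\lambda_i\), and let \(j\) be the largest \(j_i\) with \(\lambda_i=\lambda\). The binomial \(X^{\lambda/m}-e(1/(jm))\) divides \(1-X^{j'\lambda}\) only if \(j\mid j'\). It therefore divides exactly one of the displayed factors, and so occurs in the identity. Hence the class of every \(w_i\) lies in \(W\), a contradiction.

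For the last assertion, suppose that \(r\) is harmonious. Its parameters lie in \(\cO_K\). As in Lemma~\ref{lem:formal}, \(\tau_r\) is a non-zero algebraic multiple of a product of the above form, with exponents \(c_i=-\mu(w_i)\). So \(\tau_r\) is transcendental, and Lemma~\ref{lem:halt} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fg}}\label{ssec:proof}

We do not know the transcendence degree of the field generated by the numbers \(e(v_j)\) and \(\Gamma(a)\). The following lemma lets us treat it as one.

\begin{lemma}\label{lem:curve}
Let \(F\subset\C\) be a finitely generated extension of \(\Qb\). Let \(H\ne\{1\}\) be a finitely generated subgroup of \(F^\times\) with \(H\cap\Qb^\times=\{1\}\). Then there is an algebraically closed field \(k\), with \(\Qb\subset k\subset\C\), such that the compositum \(kF\) is a function field in one variable over \(k\) and \(H\cap k^\times=\{1\}\).
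\end{lemma}

\begin{proof}
Let \(h\ge1\) be the transcendence degree of \(F/\Qb\), and view \(F\) as a finite extension of the function field of \(\PP^h\). Let \(\nu\colon\mathcal X\to\PP^h\) be the normalisation of \(\PP^h\) in \(F\). Then \(\mathcal X\) is normal and projective, and \(\nu\) is finite. The divisors of the elements of \(H\) are supported on finitely many prime divisors \(Z_1,\dots,Z_s\) of \(\mathcal X\).

Choose a point of \(\PP^h(\Qb)\) outside the hypersurfaces \(\nu(Z_i)\). Projection from this point embeds the function field \(k_0\) of \(\PP^{h-1}\) in \(F\); when \(h=1\), we have \(k_0=\Qb\). Each \(\nu(Z_i)\) projects onto \(\PP^{h-1}\). So \(\ord_{Z_i}\) vanishes on \(k_0^\times\), and hence on every non-zero element of \(F\) that is algebraic over \(k_0\).

Let \(k\) be the algebraic closure of \(k_0\) in \(\C\). Then \(kF/k\) is finitely generated and has transcendence degree one. An element of \(H\cap k^\times\) has trivial divisor on \(\mathcal X\). It therefore lies in \(\Qb^\times\), and so equals \(1\).
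\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Write \(\cP=\cP(K,A)\) and \(\cN=\cN(K,A)\). Let \(\mathcal M\subset\cP\) be the group of monomials \(\gamma X^v\), with \(\gamma\in\Qb^\times\) and \(v\in V\). By (T1), \(\cN\cap\mathcal M=\{1\}\), so \(\cN\) embeds in \(\cP/\mathcal M\). It is enough to show that its image lies in a finitely generated subgroup. If \(K=\Q\), then the \(Y_a\) generate \(\cP/\mathcal M\). So assume that \(n=\dim V\ge1\).

\paragraph{Passage to a Curve.}
Let \(F\) be generated over \(\Qb\) by the \(e(v_j)\) and the \(\Gamma(a)\), and let \(H\) be the group generated by the \(e(v_j)\). By (T1), Lemma~\ref{lem:curve} applies. Let \(k\) be the field that it provides, and put \(E=kF\). For every non-zero \(v\in V\), some power of \(e(v)\) lies in \(H\setminus\{1\}\). Hence
\begin{equation}\label{eq:nonconst}
e(v)\notin k\qquad(v\in V\setminus\{0\}).
\end{equation}

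Let \(\Lambda=\{v\in V:e(v)\in E\}\), a group that contains \(v_1,\dots,v_n\). By \eqref{eq:nonconst}, the map \(v\mapsto\operatorname{div}e(v)\) is injective on \(\Lambda\). Its values are supported on the finitely many zeros and poles of \(e(v_1),\dots,e(v_n)\). So \(\Lambda\) is free of rank \(n\), and from now on we take \(v_1,\dots,v_n\) to be a basis of \(\Lambda\). Let \(\Lambda^+\) contain one of each pair \(\pm\lambda\) of primitive vectors of \(\Lambda\). Distinct elements of \(\Lambda^+\) are linearly independent.

For \(m\ge1\), put \(E_m=E(e(v_1/m),\dots,e(v_n/m))\). Suppose that \(\lambda\in\Lambda\) and that \(e(\lambda)\) is an \(m\)th power in \(E\). Since \(E\) contains all roots of unity, \(e(\lambda/m)\in E\), and so \(\lambda\in m\Lambda\). Kummer theory now gives \(\operatorname{Gal}(E_m/E)\cong(\Z/m\Z)^n\). In particular, each homomorphism \(\varphi\colon\Lambda\to\Z\) defines an automorphism \(\sigma_\varphi\) of \(E_m/E\) with
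\begin{equation}\label{eq:kummer}
\sigma_\varphi\bigl(e(\lambda/m)\bigr)=e(1/m)^{\varphi(\lambda)}\,e(\lambda/m)\qquad(\lambda\in\Lambda).
\end{equation}

\paragraph{The Exceptional Sets.}
Let \(\Sigma\) be the set of places \(P\) of \(E/k\) of either of two kinds:
\begin{enumerate}[label=(\roman*)]
\item \(P\) is a zero or pole of some \(e(v_j)\) or some \(\Gamma(a)\), \(a\in A\);
\item \(P\) is not of the first kind, and there are linearly independent \(\lambda,\lambda'\in\Lambda\) such that the values of \(e(\lambda)\) and \(e(\lambda')\) at \(P\) are both roots of unity.
\end{enumerate}
We claim that \(\Sigma\) is finite. There are finitely many places of the first kind, and none of the second kind if \(n=1\). For \(n\ge2\), the functions \(e(v_1),\dots,e(v_n)\) map the places not of the first kind, with finite fibres, into an irreducible curve \(C\subset\mathbb{G}_m^n\) over \(k\). By \eqref{eq:nonconst}, no non-trivial monomial is constant on \(C\). So \(C\) lies in no translate of a proper algebraic subgroup. A place of the second kind maps into an algebraic subgroup of dimension \(n-2\), and the claim follows from Theorem~\ref{thm:bmz}.

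Let \(\cE\) be the set of pairs \((\lambda,\xi)\), with \(\lambda\in\Lambda^+\) and \(\xi\) a root of unity, such that all zeros of \(e(\lambda)-\xi\) lie in \(\Sigma\). For such a pair, \(y=e(\lambda)/\xi\) satisfies the conditions of Lemma~\ref{lem:unit}. Distinct pairs give distinct \(y\), by \eqref{eq:nonconst}. Hence \(\cE\) is finite. Let \(L\subset\Lambda^+\) be the finite set of its first coordinates.

For all \(\lambda,\lambda'\in L\), fix a homomorphism \(\varphi_{\lambda\lambda'}\colon\Lambda\to\Z\) such that
\[
d_{\lambda\lambda'}:=\varphi_{\lambda\lambda'}(\lambda)>0,\qquad\text{and}\qquad\varphi_{\lambda\lambda'}(\lambda')=0\ \text{ if }\lambda'\ne\lambda.
\]
Let \(D\) be the product of all the \(d_{\lambda\lambda'}\), with \(D=1\) if \(L\) is empty. The objects \(\Sigma\), \(\cE\), \(L\) and \(D\) are now fixed, before any identity is chosen.

\paragraph{Factorising an Identity.}
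Let \(\Phi\in\cN\). Each \(w\in K\setminus\Q\) has the form \(b_0+b\lambda\), with \(b_0,b\in\Q\), \(b\ne0\) and \(\lambda\in\Lambda^+\). If \(bm\in\Z\), then \(1-X^w=1-e(b_0)(X^{\lambda/m})^{bm}\) is a monomial times an integer power of a product of binomials \(X^{\lambda/m}-\eta\), where the \(\eta\) are roots of unity. So, for a sufficiently divisible multiple \(m\) of \(D\),
\begin{equation}\label{eq:normal}
\Phi=\gamma X^v\prod_{a\in A}Y_a^{n_a}\prod_{\lambda\in\Lambda^+}G_\lambda(X^{\lambda/m}),\qquad
G_\lambda(Z)=\prod_\eta(Z-\eta)^{f_\lambda(\eta)}.
\end{equation}
Here \(\gamma\in\Qb^\times\), \(v\in\frac1m\Lambda\), the exponents are integers, \(\eta\) runs over all roots of unity, and only finitely many \(f_\lambda(\eta)\) are non-zero. Put \(z_\lambda=e(\lambda/m)\). The condition \(\ev(\Phi)=1\) is the following equation in \(E_m\):
\begin{equation}\label{eq:rel}
\prod_{\lambda\in\Lambda^+}G_\lambda(z_\lambda)=\gamma^{-1}e(-v)\prod_{a\in A}\Gamma(a)^{-n_a}.
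\end{equation}

\paragraph{Claim 1.} \emph{If \(f_\lambda(\eta)\ne0\), then \((\lambda,\eta^m)\in\cE\).}

Suppose not. Then \(e(\lambda)-\eta^m\) vanishes at a place \(P\notin\Sigma\). Let \(Q\) be a place of \(E_m\) above \(P\). The value of \(z_\lambda\) at \(Q\) is an \(m\)th root of \(\eta^m\). As \(\lambda\) is primitive, there is a homomorphism \(\varphi\) with \(\varphi(\lambda)=1\). By \eqref{eq:kummer}, after moving \(Q\) by a power of \(\sigma_\varphi\), we may assume that this value is \(\eta\). Then
\[
\ord_QG_\lambda(z_\lambda)=f_\lambda(\eta)\ord_Q(z_\lambda-\eta)\ne0.
\]
Now let \(\lambda'\in\Lambda^+\setminus\{\lambda\}\). Since \(P\notin\Sigma\), the function \(e(\lambda')\) is a unit at \(P\), and its value there is not a root of unity. The same holds for \(z_{\lambda'}\) at \(Q\), so \(G_{\lambda'}(z_{\lambda'})\) is a unit at \(Q\). The right-hand side of \eqref{eq:rel} is also a unit at \(Q\), again because \(P\notin\Sigma\). Taking \(\ord_Q\) in \eqref{eq:rel} gives a contradiction, which proves Claim 1.

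In particular, \(G_\lambda=1\) for \(\lambda\notin L\). It remains to remove the dependence on \(m\).

\paragraph{Claim 2.} \emph{We have \(f_\lambda\bigl(e(D/m)\eta\bigr)=f_\lambda(\eta)\) for all \(\lambda\in L\) and all \(\eta\).}

Fix \(\lambda\in L\). Regard \(E_m^\times/k^\times\) as a module over the group ring of the abelian group \(\operatorname{Gal}(E_m/E)\), and consider
\[
\Delta=\prod_{\lambda'\in L}\bigl(\sigma_{\varphi_{\lambda\lambda'}}-1\bigr).
\]
Every automorphism multiplies the right-hand side of \eqref{eq:rel} by a root of unity, so \(\Delta\) annihilates its class. For \(\lambda'\in L\setminus\{\lambda\}\), the automorphism \(\sigma_{\varphi_{\lambda\lambda'}}\) fixes \(z_{\lambda'}\), so \(\Delta\) annihilates the class of \(G_{\lambda'}(z_{\lambda'})\). By \eqref{eq:rel}, it also annihilates the class of \(G_\lambda(z_\lambda)\).

Let \(T\) act on rational-valued functions on the roots of unity by \((Tf)(\eta)=f(e(1/m)\eta)\). By \eqref{eq:kummer}, \(\sigma_\varphi\) sends \(G_\lambda(z_\lambda)\) to a rational function of \(z_\lambda\) whose order at \(\eta\) is \((T^{\varphi(\lambda)}f_\lambda)(\eta)\). By \eqref{eq:nonconst}, \(z_\lambda\) is transcendental over \(k\). So a rational function of \(z_\lambda\) that lies in \(k^\times\) has no zeros or poles. It follows that
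\[
\prod_{\lambda'\in L}\bigl(T^{d_{\lambda\lambda'}}-1\bigr)f_\lambda=0,
\]
and hence \((T^D-1)^{|L|}f_\lambda=0\). We also have \((T^m-1)f_\lambda=0\). Since the polynomial \(T^m-1\) is square-free, its greatest common divisor with \((T^D-1)^{|L|}\) in \(\Q[T]\) divides \(T^D-1\). Therefore \((T^D-1)f_\lambda=0\), which proves Claim 2.

\paragraph{Finite Generation.}
The number \(e(D/m)\) is a primitive \((m/D)\)th root of unity. By Claim 2, we can group the factors of \(G_\lambda\) into orbits under multiplication by this root of unity. The orbit of \(\eta\) contributes a power of \(Z^{m/D}-\eta^{m/D}\). By Claim 1, \(G_\lambda(X^{\lambda/m})\) is therefore a product of integer powers of elements of
\[
B=\bigl\{X^{\lambda/D}-\theta:\ (\lambda,\theta^D)\in\cE\bigr\}.
\]
This is a finite subset of \(\cP\), and it does not depend on \(\Phi\). By \eqref{eq:normal}, the image of \(\cN\) in \(\cP/\mathcal M\) lies in the subgroup generated by \(B\) and the \(Y_a\). A subgroup of a finitely generated abelian group is finitely generated, so the proof is complete.
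\end{proof}

\begin{remark}
The field \(E\) encodes whatever algebraic relations hold among the numbers \(e(v_j)\) and \(\Gamma(a)\). We do not know these relations, and this is why the proof does not compute generators for \(\cN(K,A)\). The generators are nevertheless finite objects, built from algebraic numbers and integer exponents. One list serves for all instances in the class, whatever their degrees, denominators, initial values and thresholds.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Summary.}
Over each number field, Threshold and Membership are decidable for symmetric hypergeometric sequences, with no unproved hypothesis and no monicity assumption. The algebraic independence used in earlier work is replaced by finite generation of the group of multiplicative identities. The only transcendence result that this needs is the Gelfond--Schneider theorem.

\paragraph{Obstacles.}
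Our theorem is not uniform in the field. To show that \(\cA(\emptyset)\) halts on all monic instances over \(\Q(\sqrt2)\), one would have to prove, among other things, that the limit in Example~\ref{ex:intro} is irrational. The symmetry hypothesis is needed for a different reason. Without it, the gamma values that occur are not known to be algebraic over one finitely generated field, and the passage to a curve is unavailable.

\paragraph{Directions for Future Work.}
For a real quadratic field \(K\), the group \(\cN(K,\{1/2\})\) is cyclic. If it were trivial for all but finitely many such fields, then a single algorithm would decide all symmetric instances over all quadratic fields. Threshold for arbitrary parameters in \(\Q(\iu)\), a question raised in~\cite{Ken}, also remains open. Theorems~\ref{thm:explicit} and~\ref{thm:main} settle its symmetric part, together with any fixed finite set of further classes.

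\begin{thebibliography}{99}

\bibitem{AR} N.~Ailon and Z.~Rudnick. Torsion points on curves and common divisors of \(a^k-1\) and \(b^k-1\). \emph{Acta Arith.} 113 (2004), 31--38.

\bibitem{BMZ} E.~Bombieri, D.~W.~Masser and U.~Zannier. Finiteness results for multiplicatively dependent points on complex curves. \emph{Michigan Math. J.} 51 (2003), 451--466.

\bibitem{FS} A.~Fr\"ohlich and J.~C.~Shepherdson. Effective procedures in field theory. \emph{Philos. Trans. Roy. Soc. London Ser. A} 248 (1956), 407--432.

\bibitem{Gel} A.~O.~Gelfond. \emph{Transcendental and Algebraic Numbers}. Dover, 1960.

\bibitem{Ken} G.~Kenison. The Threshold Problem for hypergeometric sequences with quadratic parameters. \emph{ICALP 2024}. arXiv:2211.02447.

\bibitem{KKLSSW} G.~Kenison, J.~Konieczny, F.~Luca, A.~Scoones, M.~Shirmohammadi and J.~Worrell. On the growth of hypergeometric sequences. arXiv:2507.22437, 2025.

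\bibitem{KNSW} G.~Kenison, K.~Nosan, M.~Shirmohammadi and J.~Worrell. The Membership Problem for hypergeometric sequences with quadratic parameters. \emph{ISSAC 2023}. arXiv:2303.09204.

\bibitem{Mas} R.~C.~Mason. \emph{Diophantine Equations over Function Fields}. Cambridge University Press, 1984.

\bibitem{Nes} Yu.~V.~Nesterenko. Modular functions and transcendence questions. \emph{Sb. Math.} 187 (1996), 1319--1348.

\bibitem{NPSW} K.~Nosan, A.~Pouly, M.~Shirmohammadi and J.~Worrell. The Membership Problem for hypergeometric sequences with rational parameters. \emph{ISSAC 2022}. arXiv:2202.07416.

\bibitem{Ost} A.~Ostafe. On some extensions of the Ailon--Rudnick theorem. \emph{Monatsh. Math.} 181 (2016). arXiv:1505.03957.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson. \emph{A Course of Modern Analysis}, 4th edition. Cambridge University Press, 1927.

\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

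\begin{proof}[Proof of Proposition~\ref{prop:red}]
If \(u_0=0\), or if \(q\) has a zero in \(\N_0\), then the sequence vanishes from a computable index onwards and both problems are trivial. So assume that no term is zero.

Compute \(N\in\N_0\) larger than all real zeros of the non-zero polynomials among \(p\), \(q\), \(q-p\) and \(q+p\). For \(n\ge N\), the sign of \(r(n)\) is constant, and \(|r(n)|-1\) is always positive, always negative or always zero. Hence each of the two \emph{tails} \(\seq{u_{N+2j}}_{j=0}^\infty\) and \(\seq{u_{N+1+2j}}_{j=0}^\infty\) has constant sign, and each is either constant or strictly monotone.

Since \(\prod_{j=0}^{n-1}(j+z)=\Gamma(n+z)/\Gamma(z)\), we have
\[
u_n\sim u_0\,c^n\,\Gamma(n)^{d-d'}\,n^{s}\,\frac{\prod_j\Gamma(\beta_j)}{\prod_j\Gamma(\alpha_j)},\qquad s=\sum_j\alpha_j-\sum_j\beta_j\in\Q.
\]
If \(r\) is not harmonious, then \(|u_n|\) tends to \(0\) or to \(\infty\), and the values of \(d-d'\), \(c\) and \(s\) tell us which. If \(r\) is harmonious, then \(|u_n|\to|u_0\tau_r|\). The signs of the tails are known. So in either case the information in the statement lets us compare \(t\) with the limit of each tail in \([-\infty,\infty]\).

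All terms of a tail lie between its first term and its limit. The answer to Threshold is therefore yes exactly when \(u_0,\dots,u_{N+1}\) and both limits are at least \(t\). For Membership, first inspect \(u_0,\dots,u_{N+1}\). If none of these equals \(t\), then a tail can contain \(t\) only if \(t\) lies strictly between its first term and its limit. In that case, compute its terms until they reach or pass \(t\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Let \(g\) be the genus of \(E\). Regard \(y\) as a map of degree \(\delta\) to \(\PP^1\). The fibres over \(0\), \(1\) and \(\infty\) together contain at most \(|\Sigma|\) points. The Riemann--Hurwitz formula gives \(3\delta-|\Sigma|\le2g-2+2\delta\), so \(\delta\) is bounded. There are thus only finitely many possibilities for the divisors of \(y\) and \(1-y\).

These two divisors determine \(y\). Indeed, if \(y'=by\) and \(1-y'=b'(1-y)\) with \(b,b'\in k^\times\), then \(1-by=b'-b'y\). As \(y\notin k\), this forces \(b=b'=1\).
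\end{proof}

\end{document}
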